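\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,natbib}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Learning from Correlated Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study sequential social learning on networks when private signals are correlated conditional on the state. With independent unbounded signals, agents learn on every network with expanding observations. We show that this can fail even when signals two periods apart are independent, and we identify echo chambers as the obstacle. A network guarantees learning under all correlation that fades with time if and only if it has no infinite closed group whose links have bounded lags. Otherwise, agents can be held forever to essentially the accuracy of one signal. When signals merely obey the law of large numbers, growing neighborhoods guarantee learning, and no network of bounded degree does. For arbitrary correlation and general preferences, the only obstacle besides echo chambers is a cascade in a model with independent draws from an uncertain common source.
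\end{abstract}

\maketitle

\section{Introduction}

Most of the theory of sequential social learning assumes that private signals are independent conditional on the state.\footnote{The model originates with \cite{B} and \cite{BHW}.} Under this assumption the theory is sharp. If signals are unbounded, agents eventually choose correctly when they observe all their predecessors \citep{SS}, and indeed on every network with \emph{expanding observations}, meaning that late agents observe someone who is also late \citep{ADLO}. Yet people who watch each other often have overlapping information. Traders who act on the same morning have read the same news, and neighboring farmers share the same weather. Which networks still lead society to the truth when signals are correlated?

\cite{H} studies one departure from independence, in which all signals come from a common source that may be uninformative. In her model the law of large numbers reveals the source to anyone who sees the signals, but actions need not reveal it. In this paper, we take that law of large numbers as our starting point and ask how much of social learning follows from it alone.

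Formally, agents act in order, and each tries to match a binary state after seeing her signal and her neighbors' actions. We fix the distribution of a single signal, which is unbounded, and let the joint distribution vary. Agents know the joint distribution and are fully Bayesian. An \emph{echo chamber} is an infinite set of agents who observe only one another. It has \emph{bounded lags} if, apart from finitely many early agents, its members are observed within it only for a bounded time. It has \emph{bounded audiences} if they are observed by only a bounded number of its members.

Our first main result (Theorem \ref{thm:lags}) concerns correlation that fades with time. A network guarantees learning for all such signals if and only if it has no echo chamber with bounded lags. When it has one, social learning can be almost worthless. For example, let each agent observe her immediate predecessor, and let each signal be normal with mean $\pm1$ and unit variance. One signal gives the correct action with probability $0.841$. There is a joint distribution, with signals two or more periods apart independent, under which equilibrium play is unique and no agent's accuracy ever reaches $0.842$. The same can be done for every signal distribution in our model.

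Our second main result (Theorem \ref{thm:audiences}) assumes only that the signals of any large group obey the law of large numbers. Learning then holds on every network that has no echo chamber with bounded audiences, and among networks with bounded neighborhoods this condition is also necessary. So learning is guaranteed whenever neighborhoods grow, however slowly, and it is not guaranteed on any network of bounded degree. A society with limited attention needs agents with ever larger audiences.

The mechanism is as follows. With independent signals, an agent improves on her neighbor by copying him unless her own signal is extreme. With correlated signals, extreme news may arrive only when the neighbor has already acted in its direction. Agents then keep changing actions, but only when they are almost indifferent, and information never accumulates. This cannot be arranged across a long lag, or for all members of a large audience at once.

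Our third result (Theorem \ref{thm:general}) allows arbitrary correlation, general states, and general preferences over finitely many actions. In the absence of echo chambers with bounded audiences, the long-run payoff is that of a cascade in a model where signals are independent draws from an uncertain common source. Thus models of source uncertainty account for every failure of learning on these networks.

\subsection*{Related Literature}
The improvement principle goes back to \cite{BF} and \cite{ADLO}. \cite{LS} allow neighborhoods to be correlated. \cite{KLLR} allow general states and preferences, and bound long-run welfare by a cascade utility. All of them assume conditionally independent signals. Theorem \ref{thm:general} builds on the compactness approach of \cite{KLLR}.

The closest result for dependent signals is due to \cite{MMST}. They show that a herd must be correct when signals are unbounded and mixing, using the fact that any event is nearly independent of most signals. Our treatment of large audiences uses the same idea, and Proposition \ref{prop:agree} is a local version of their conclusion. Their result presupposes a herd, which need not form on the networks we consider. \cite{MST11} relate agreement to learning when private beliefs are conditionally uncorrelated, and \cite{AK} study how persistence affects herding in the standard binary model with Markov signals. To our knowledge, the networks that support learning from correlated signals have not been characterized before.

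\cite{DIL} take a worst case over all correlations for a single decision maker. In our setting the signals always identify the state, so failures come from the way information is transmitted. Finally, \cite{GJ} and \cite{MST15} find that, with independent signals and repeated interaction, learning is helped by the absence of prominent agents. Theorem \ref{thm:audiences} identifies a force in the opposite direction.

\section{Model}

The state $\theta\in\{-1,+1\}$ is uniformly distributed, and $\Prob_\theta$ denotes probability conditional on it. Agents $t=1,2,\ldots$ act once each, in order. Agent $t$ receives a signal $s_t$ in a Polish space $S$ and observes the actions of her neighborhood $N_t\subseteq\{1,\ldots,t-1\}$. She chooses $a_t\in\{-1,+1\}$ and earns $\one(a_t=\theta)$. The network $(N_t)$ and the joint distribution of $(\theta,s_1,s_2,\ldots)$ are commonly known.

\subsection*{Agents' Behavior}
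In an equilibrium, each agent maximizes her expected payoff given what she sees. She may break ties using private randomization. Let $w_t$ be her expected payoff, or \emph{accuracy}, and let $w^*=\liminf_t w_t$. Since she can copy any neighbor,
\begin{equation}\label{eq:imitate}
w_t\ge w_i\quad\text{for all } i\in N_t.
\end{equation}

\subsection*{Information Structure}
Conditional on $\theta$, the signal of all but finitely many agents has distribution $\mu_\theta$.\footnote{Our counterexamples use the exceptions only to leave finitely many early agents uninformed. None are needed when, for instance, each agent observes her last $K$ predecessors.} We call $(\mu_+,\mu_-)$ the \emph{marginals}. They are mutually absolutely continuous, with log-likelihood ratio $\ell=\log(d\mu_+/d\mu_-)$. Signals are \emph{unbounded}: the events $\{\ell>L\}$ and $\{\ell<-L\}$ have positive probability for every $L$. As in \cite{H}, we assume that $\ell$ has no atoms and that its law under $\mu_+$ is the law of $-\ell$ under $\mu_-$. These last two assumptions are used only in our negative results. The accuracy of a single signal is
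\[
\alpha:=\mu_+(\ell>0)\in(1/2,1).
\]

For a finite group of agents $T$, let $\hat\mu_T$ be the empirical distribution of their signals. Signals are \emph{representative} if, for every Borel set $B$,
\[
\lim_{n\to\infty}\ \sup_{|T|\ge n}\E\big|\hat\mu_T(B)-\mu_\theta(B)\big|=0 .
\]
They have \emph{fading memory} if, for every Borel set $B$,
\[
m_k(B):=\sup_{t>k}\E\big|\Prob[s_t\in B\mid\theta,s_1,\ldots,s_{t-k}]-\mu_\theta(B)\big|\longrightarrow0\quad\text{as }k\to\infty .
\]
Fading memory implies representativeness, since expanding the square gives
\[
\E\big[(\hat\mu_T(B)-\mu_\theta(B))^2\big]\le 2k/|T|+m_k(B).
\]
It holds, for example, for stationary Gaussian ARMA noise, and for a source whose informativeness follows a stationary, irreducible and aperiodic finite Markov chain.

Our counterexamples lie in much smaller classes. Signals are \emph{finitely dependent} if there is a $k$ such that, given $\theta$, the families $(s_i)_{i\le t}$ and $(s_i)_{i\ge t+k}$ are independent for every $t$. They are \emph{locally dependent} if there is a $k$ such that, given $\theta$, each signal is independent of a family consisting of all but at most $k$ of the others. The former have fading memory, and the latter are representative by Chebyshev's inequality.

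\subsection*{Asymptotic Learning}
We say that \emph{asymptotic learning} holds if $w_t\to1$ in every equilibrium.

\section{Echo Chambers}

A set of agents $W$ is \emph{closed} if $N_t\subseteq W$ for all $t\in W$. An \emph{echo chamber} is an infinite closed set; the whole population is one. An echo chamber $W$ has
\begin{itemize}
\item \emph{bounded lags} if, for some $K$, no agent $i>K$ is observed by a member of $W$ later than $i+K$;
\item \emph{bounded audiences} if, for some $K$, no agent $i>K$ is observed by more than $K$ members of $W$.
\end{itemize}
Bounded lags imply bounded audiences.

The network has \emph{expanding observations} if $\max N_t\to\infty$, where $\max\emptyset=0$. This fails exactly when, for some echo chamber $W$ and some $K$, no agent $i>K$ is observed by any member of $W$. Excluding these chambers, those with bounded lags, and those with bounded audiences are therefore three increasingly demanding conditions. Each is preserved when links are added. The following examples show that they differ.

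\begin{example}[Recent Predecessors]
Suppose that each agent observes her last $K$ predecessors. We call the case $K=1$ the \emph{line}. Observations are expanding, but the whole population has bounded lags.
\end{example}

\begin{example}[Distant Predecessors]
Let $N_t=\{\lfloor t/2\rfloor\}$ for $t\ge2$. No echo chamber has bounded lags, but the whole population has bounded audiences.
\end{example}

\begin{example}[Prominent Predecessors]\label{ex:prominent}
Let $N_t=\{t-1,\lfloor\sqrt t\rfloor\}$ for $t\ge2$. The only echo chamber is the whole population, and agent $i$ has at least $2i$ observers. So no echo chamber has bounded audiences.
\end{example}

\section{Main Results}

\subsection{A Benchmark}
If representative signals were public, their empirical distribution would reveal the state. If signals are private and conditionally independent, asymptotic learning holds if and only if observations are expanding \citep[Theorems 1 and 2]{ADLO}. In particular, it holds in all three examples above.

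\subsection{Correlated Signals}
Our first theorem holds for each fixed pair of marginals.

\begin{theorem}\label{thm:lags}
Asymptotic learning holds for all signals with fading memory if and only if the network has no echo chamber with bounded lags. If it has one, then for every $\eps>0$ there are finitely dependent signals under which, in every equilibrium, all members of some echo chamber have accuracy below $\alpha+\eps$.
\end{theorem}

Late agents can always achieve $\alpha$ on their own. Hence the infimum of $w^*$ over signals with fading memory is either $1$ or $\alpha$: a network guarantees the whole gain from social learning or none of it. The next example shows the source of the failure.

\begin{example}[Failure on the Line]\label{ex:line}
Given $\theta$, let $X_0,X_1,\ldots$ be independent signs, each equal to $\theta$ with probability $\alpha$. If $X_{t-1}=X_t=\theta$, draw $s_t$ from the restriction of $(\mu_\theta-\alpha\mu_{-\theta})/\alpha^2$ to $\{\theta\ell>0\}$. Otherwise, draw it from $\mu_{-X_t}(\,\cdot\mid X_t\ell>0)$. Then $s_t$ has distribution $\mu_\theta$, the sign of $\ell(s_t)$ is $X_t$, and signals two or more periods apart are conditionally independent.

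Suppose that $a_{t-1}=X_{t-1}$. If $X_t=X_{t-1}$, agent $t$ strictly prefers $X_t$. If $X_t\ne X_{t-1}$, the two signs cancel, and her signal has the same distribution in both states, so she is indifferent however extreme it is. Thus $a_t=X_t$ for all $t$ is an equilibrium, and every agent has accuracy $\alpha$. The proof of Theorem \ref{thm:lags} removes the ties.
\end{example}

Correlation need not follow calendar time: an agent may share a source with someone who acted long before her. Long lags are then no protection, and audiences take their place.

\begin{theorem}\label{thm:audiences}
If the network has no echo chamber with bounded audiences, asymptotic learning holds for all representative signals.

Conversely, suppose that $W$ is an echo chamber with bounded audiences and $\sup_{t\in W}|N_t|<\infty$. There is an $\bar\alpha>1/2$ such that, for all marginals with $\alpha<\bar\alpha$ and every $\eps>0$, there are locally dependent signals under which, in every equilibrium, all members of $W$ have accuracy below $\alpha+\eps$.
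\end{theorem}

\begin{corollary}\label{cor:degree}
\textup{(i)} If $|N_t|\to\infty$, asymptotic learning holds for all representative signals.

\textup{(ii)} If $\sup_t|N_t|<\infty$, asymptotic learning holds for all marginals and all representative signals if and only if there is no echo chamber with bounded audiences.
\end{corollary}

By Example \ref{ex:prominent}, two observations per agent can provide this guarantee. One cannot: if $|N_t|\le1$ and observations are expanding, K\"onig's lemma gives an infinite path that is an echo chamber with audiences of size one.

\subsubsection*{Perpetual Disagreement}
In \cite{H}, perpetual disagreement exposes an uninformative source. In Example \ref{ex:line} it occurs with an informative one. In fact, it accompanies every failure of learning from representative signals when observations are expanding.

\begin{proposition}\label{prop:agree}
Suppose that signals are representative and observations are expanding. In any equilibrium, $w_t\to1$ if and only if $\Prob[a_t\ne a_{\max N_t}]\to0$.
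\end{proposition}

\subsection{Gaussian Private Signals}
The counterexamples above can have normal marginals, but they are not jointly normal. For the standard model of serial correlation, the classical characterization survives.

\begin{proposition}\label{prop:ar}
Let $s_t=\theta+\zeta_t$, where $(\zeta_t)$ is a stationary, centered Gaussian AR(1) process with variance $\sigma^2>0$ and coefficient $\rho\in(0,1)$, independent of $\theta$. Asymptotic learning holds if and only if observations are expanding.
\end{proposition}

Here the densities that enter an agent's inference are analytic. This prevents her from being almost indifferent over a range of signals when her recent neighbors agree, so if accuracy stops improving, agents stop breaking consensus. Persistent runs of strong signals then create a correct consensus.

\section{Connections to Uncertainty about the Source}

In this section, $\theta$ has any prior on a Polish space, the action set $A$ is finite, and the common payoff $u(a,\theta)$ is bounded and continuous. The joint distribution of the state and the signals is arbitrary, except that the laws of $s_1,s_2,\ldots$ form a tight family. This is automatic if $S$ is compact or there are finitely many distinct laws. We define $w_t$ and $w^*$ as before. When signals have common marginals $(\mu_\theta)$, we also define representativeness and fading memory as before.

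A \emph{source} is a random probability measure $\omega$ on $S$, jointly distributed with $\theta$. It describes a model in which signals are independent draws from the unknown distribution $\omega$. It is a \emph{latent source} of our signals if $(\theta,\hat\mu_{T_n})$ converges in law to $(\theta,\omega)$ for some groups with $|T_n|\to\infty$. For representative signals, the only latent source is $\omega=\mu_\theta$.

A \emph{rule} is a measurable map $h\colon A\times S\to\Delta(A)$ that revises an action in light of a signal. Its payoff when the signal is a fresh draw from $\omega$ is
\[
U_h(\theta,\omega,a):=\int\sum_{a'\in A}h(a'\mid a,s)\,u(a',\theta)\,\omega(ds).
\]
A \emph{cascade} for the source $\omega$ is a random action $a$, jointly distributed with $(\theta,\omega)$, such that $\E U_h(\theta,\omega,a)\le\E u(a,\theta)$ for every rule $h$. Its \emph{payoff} is $\E u(a,\theta)$.

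\begin{theorem}\label{thm:general}
The following hold in every equilibrium.

\textup{(i)} If there is no echo chamber with bounded audiences, then $w^*$ is the payoff of a cascade for some latent source.

\textup{(ii)} If there is no echo chamber with bounded lags and signals have fading memory, then $w^*$ is the payoff of a cascade for the source $\mu_\theta$.
\end{theorem}

Part (i) makes no assumption about correlation. It transfers to correlated signals any argument that rules out inefficient cascades for independent draws. We give two applications, both for representative signals on networks that have no echo chamber with bounded audiences.

First, let the states be countable and the marginals mutually absolutely continuous. \cite{KLLR} call a belief \emph{stationary} if some action is optimal after almost every signal. They show that, under their excludability condition, every stationary belief admits an action that is optimal in all states in its support.\footnote{Excludability requires that, for any actions $a,a'$, one signal can make an agent arbitrarily sure that $a$ is strictly better than $a'$, starting from any belief that allows this and rules out ties between them.} In a cascade for $\mu_\theta$, the posterior given $a$ is stationary. Excludability therefore yields the full-information payoff without independence.

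Second, add to our binary model a third state in which the source is uninformative and both actions pay $1/2$. This gives the payoffs of \cite{H}, now with a network and with correlation among the draws from a given source. The third state does not affect the gain from any rule, so the proof of Lemma \ref{lem:unbounded} below applies. Agents therefore choose correctly with probability tending to one whenever the source is informative.

\section{Analysis}

We now present the tools behind the positive and the negative results, and then sketch how they combine.

\subsection{Improvement without Independence}
The first lemma applies to the general model. It says that an action which can hardly be improved is close to a cascade.

\begin{lemma}\label{lem:limit}
Let $a^n$ be random actions and $\omega_n$ random probability measures whose means $\E\omega_n$ form a tight family. Suppose that $\E u(a^n,\theta)\to w$ and $\limsup_n\E U_h(\theta,\omega_n,a^n)\le w$ for every rule $h$. Then a subsequence of $(\theta,\omega_n,a^n)$ converges in law to a triple $(\theta,\omega,a)$ in which $a$ is a cascade with payoff $w$. If $\E|\omega_n(B)-\mu_\theta(B)|\to0$ for every Borel set $B$, then $\omega=\mu_\theta$.
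\end{lemma}

\begin{lemma}\label{lem:unbounded}
In the binary model, every cascade for $\mu_\theta$ has payoff one.
\end{lemma}

\subsection{Plans and Obedience}
For the negative results we first choose the joint law of the actions, and then find signals that induce it. This follows the obedience approach of \cite{BM}, with the added constraint that the marginals are prescribed.

Fix an echo chamber $W$ and an integer $K$. Let $E=\{1,\ldots,K\}$, $V=W\setminus E$ and $M_t=N_t\setminus E$. Agents in $E$ receive a constant signal, and agents outside $W\cup E$ receive conditionally independent signals. When the bound on lags or audiences holds for every member of $W$, we can take $E=\emptyset$ instead.

A \emph{plan} is a random family of signs $x=(x_t)_{t\in V}$ such that $\theta x$ is independent of $\theta$. Write $\alpha_t=\Prob[x_t=\theta]$ and $y_t=(x_i)_{i\in M_t}$, and let
\[
r_t(y,z):=\Prob_{-z}[y_t=y,\,x_t=z],\qquad
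d_t(y,z):=\Prob_{z}[y_t=y,\,x_t=z]-r_t(y,z).
\]
Agent $t$ is \emph{initial} if $\alpha_t=\alpha$ and $x_i=x_t$ almost surely for all $i\in M_t$. She is \emph{$(\beta,\eps)$-obedient} if $M_t\neq\emptyset$ and
\begin{enumerate}
\item[(a)] $\alpha<\alpha_t<\alpha+\eps$;
\item[(b)] $d_t(y,z)>0$ for every pair $(y,z)$ of positive probability;
\item[(c)] $r_t(y,z)\ge\beta$ and $d_t(y,z)\ge\beta$ when $y=(z,\ldots,z)$.
\end{enumerate}

\begin{lemma}[Implementation]\label{lem:implement}
For every $\beta\in(0,1)$ there is an $\eps_0>0$ with the following property. If every $t\in V$ is initial or $(\beta,\eps_0)$-obedient, there are signals $(s_t)_{t\in V}$ with marginals $(\mu_+,\mu_-)$ under which, in every equilibrium, $a_t=x_t$ almost surely for all $t\in V$. Each $s_t$ is a function of $(\theta,y_t,x_t)$ and an independent randomization.
\end{lemma}

\subsection{Proof Sketch of the Theorems}
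By \eqref{eq:imitate}, the agents with payoff at most $w^*+1/n$ form an echo chamber. Its members can hardly improve on any late member whom they observe. If such a member has a large audience in the chamber, her action is almost a cascade for the empirical distribution of that audience's signals. If she is observed after a long lag and memory fades, it is almost a cascade for $\mu_\theta$. Lemmas \ref{lem:limit} and \ref{lem:unbounded} then give the positive results.

For the converses we need plans in which disagreement between neighbors is almost uninformative. With bounded lags, we assign one sign to each block of consecutive agents and let its accuracy rise slowly across blocks. With bounded audiences there may be no such blocks. We instead prescribe the Fourier coefficients of the plan on every neighborhood, and realize them all at once through sparse random parity constraints.

\section{Discussion}

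Our negative results concern the worst case over correlation structures. They do not say that failure is typical, as Proposition \ref{prop:ar} shows. Expanding observations also suffice if $\Prob[s_t\in\cdot\mid\theta,s_1,\ldots,s_{t-1}]\ge\eta\mu_\theta$ for some $\eta>0$ and all $t$. In that case, a late agent who copies $i$ but chooses $+1$ when $\ell>L$ gains at least
\[
\tfrac12\,\mu_+(\ell>L)\big(\eta\,\Prob_+[a_i=-1]-e^{-L}\big),
\]
so the usual improvement argument applies. Conditions of this kind require knowledge of how the rarest signals depend on the past. Our network conditions require none.

The constructions do not use unboundedness, and neither does Theorem \ref{thm:general}. With bounded signals, Theorem \ref{thm:general} therefore still bounds long-run welfare from below, which extends the information diffusion of \cite{LS} to correlated signals on the networks it covers.

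\section{Conclusion}

We have studied which networks aggregate correlated information. Conditional independence can be replaced by fading memory exactly when no echo chamber has bounded lags, and by the law of large numbers when none has bounded audiences.

Three questions remain. For representative signals, our sufficient and necessary conditions need not coincide when neighborhood sizes are unbounded but do not tend to infinity. We have also assumed a commonly known network, whereas \cite{ADLO} allow privately observed random neighborhoods. Finally, our results are asymptotic, and it would be useful to know how the speed of learning depends on lags and audiences.

\appendix

\section{Omitted Proofs From the Main Text}

\subsection{Positive Results}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
By Markov's inequality and Prokhorov's theorem, tightness of the means implies tightness of the laws of $\omega_n$. So $(\theta,\omega_n,a^n)$ converges in law along a subsequence, and the limit satisfies $\E u(a,\theta)=w$. If $h$ is continuous, then $U_h$ is bounded and continuous, and hence $\E U_h(\theta,\omega,a)\le w$. For each action, continuous maps from $S$ to $\Delta(A)$ are dense among measurable ones in $L^1(\E\omega)$. The inequality therefore extends to all rules.

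Under the last hypothesis, $\int f\,d\omega_n\to\int f\,d\mu_\theta$ in $L^1$ for every bounded measurable $f$. Applying this to a countable convergence-determining family shows that $\omega_n\to\mu_\theta$ in probability. So $(\theta,\omega)$ has the law of $(\theta,\mu_\theta)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:unbounded}]
Let $B=\{\ell>L\}$. Switching from $-1$ to $+1$ on $B$ is not profitable, so
\[
\Prob_+[a=-1]\,\mu_+(B)\le\Prob_-[a=-1]\,\mu_-(B)\le e^{-L}\mu_+(B).
\]
Since $\mu_+(B)>0$ for every $L$, we get $\Prob_+[a=-1]=0$. In the same way, $\Prob_-[a=+1]=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Let $W_n=\{t:w_t\le w^*+1/n\}$. This set is infinite by the definition of $w^*$ and closed by \eqref{eq:imitate}. If $i_n\in W_n$ and $i_n>n$, then $w_{i_n}\to w^*$.

(i) Since $W_n$ does not have bounded audiences, some $i_n>n$ is observed by a group $T_n\subseteq W_n$ of size $n$. By closedness, $i_n\in W_n$. Every $t\in T_n$ can apply any rule $h$ to $(a_{i_n},s_t)$. Averaging over $t$ gives
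\[
\E U_h(\theta,\hat\mu_{T_n},a_{i_n})\le\frac1n\sum_{t\in T_n}w_t\le w^*+\frac1n .
\]
The means $\E\hat\mu_{T_n}$ are averages of a tight family, so Lemma \ref{lem:limit} applies.

(ii) Since $W_n$ does not have bounded lags, some $i_n>n$ is observed by an agent $t_n\in W_n$ with $t_n-i_n>n$. Let $\omega_n$ be the conditional law of $s_{t_n}$ given $(\theta,s_1,\ldots,s_{i_n})$. Given these variables, $a_{i_n}$ is independent of $s_{t_n}$. Hence $\E U_h(\theta,\omega_n,a_{i_n})$ is the payoff of $t_n$ from the rule $h$, and is at most $w^*+1/n$. The mean of $\omega_n$ is the law of $s_{t_n}$, and fading memory gives $\E|\omega_n(B)-\mu_\theta(B)|\to0$. Lemma \ref{lem:limit} applies again.
\end{proof}

Theorem \ref{thm:general} and Lemma \ref{lem:unbounded} prove the positive parts of Theorems \ref{thm:lags} and \ref{thm:audiences}.

\begin{proof}[Proof of Proposition \ref{prop:agree}]
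The only-if direction is immediate because $p(t):=\max N_t\to\infty$. For the converse, fix $n$. We can choose $t$ with $|w_t-w^*|<1/n$, and so large that the agents in $T_n=\{t,p(t),\ldots,p^{n-1}(t)\}$ all take the same action with probability at least $1-1/n$. Put $a^n=a_t$. Each $i\in T_n$ can apply a rule $h$ to her own pair $(a_i,s_i)$, which earns at most $w_i\le w_t$. Hence $\E U_h(\theta,\hat\mu_{T_n},a^n)\le w^*+2/n$. Lemmas \ref{lem:limit} and \ref{lem:unbounded} give $w^*=1$.
\end{proof}

\subsection{Negative Results}

\begin{proof}[Proof of Lemma \ref{lem:implement}]
Since $\ell$ has no atoms, we can choose $\delta>0$ such that $S_0=\{|\ell|\le\delta\}$ has mass $m:=\mu_+(S_0)=\mu_-(S_0)\in(0,\beta)$. For $z=\pm1$ let $S_z=\{z\ell>\delta\}$. Define
\[
\eps_0:=\mu_-(0<\ell\le\delta)>0,\qquad q:=\mu_{-z}(S_z)=1-\alpha-\eps_0>0 .
\]
The following are probability measures:
\[
\gamma_z=\frac{\mu_{-z}|_{S_z}}{q},\qquad
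\lambda_z=\frac{(\mu_z-\mu_{-z})|_{S_z}}{1-2q-m},\qquad
\gamma_0=\frac{(\mu_+\wedge\mu_-)|_{S_0}}{2\eps_0}.
\]
Note that $\gamma_z$ and $\lambda_z$ are mutually absolutely continuous, and that $2\eps_0\le m$.

\emph{The signals.} If $t$ is initial, draw $s_t$ from $\mu_\theta(\,\cdot\mid x_t\ell>0)$. Its distribution given $\theta$ is $\mu_\theta$, because $\alpha_t=\alpha$.

If $t$ is obedient, let $\nu=1-\alpha_t-q$, which lies in $(0,\eps_0)$ by (a). Fix $(y,z)$, abbreviate $r=r_t(y,z)$ and $d=d_t(y,z)$, and let $I=\one(y=(z,\ldots,z))$. We prescribe the measures $\Pi^\theta_{y,z}=\Prob_\theta[y_t=y,\,x_t=z,\,s_t\in\cdot\,]$ by
\begin{align*}
\Pi^{-z}_{y,z}&=(r-I\nu)\gamma_z+I\nu\gamma_0,\\
\Pi^{z}_{y,z}&=(r-I\nu)\gamma_z+\big(d-I(m-2\nu)\big)\lambda_z+I\big(\mu_z|_{S_0}-\nu\gamma_0\big).
\end{align*}
They are nonnegative by (b), (c) and the inequality $\mu_z|_{S_0}\ge2\eps_0\gamma_0$. Their masses are $r$ and $r+d$, as the plan requires. Normalizing them defines the law of $s_t$ given $(\theta,y_t,x_t)$. We draw the signals independently given $(\theta,x)$.

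\emph{The marginals.} We have $\sum_yr_t(y,z)=1-\alpha_t=q+\nu$ and $\sum_yd_t(y,z)=2\alpha_t-1=1-2q-2\nu$. Therefore
\begin{align*}
\sum_y\Pi^\theta_{y,-\theta}&=q\gamma_{-\theta}+\nu\gamma_0=\mu_\theta|_{S_{-\theta}}+\nu\gamma_0,\\
\sum_y\Pi^\theta_{y,\theta}&=q\gamma_\theta+(1-2q-m)\lambda_\theta+\mu_\theta|_{S_0}-\nu\gamma_0=\mu_\theta|_{S_\theta\cup S_0}-\nu\gamma_0 .
\end{align*}
These add up to $\mu_\theta$.

\emph{The incentives.} Agents in $E$ observe only each other, so their actions are independent of $(\theta,x,(s_t))$ and can be ignored. Suppose inductively that $a_i=x_i$ almost surely for $i\in M_t$. If $t$ is initial, these actions all equal the sign of $\ell(s_t)$. They add nothing to her signal, so she strictly prefers $x_t$.

If $t$ is obedient, then $(y_t,s_t)$ determines $x_t$. Indeed, $x_t=z$ if $s_t\in S_z$, and $x_t$ is the common action of $M_t$ if $s_t\in S_0$. Her posterior is thus found by comparing $\Pi^z_{y,z}$ with $\Pi^{-z}_{y,z}$ for $z=x_t$, and
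\[
\Pi^z_{y,z}-\Pi^{-z}_{y,z}=\big(d-I(m-2\nu)\big)\lambda_z+I\big(\mu_z|_{S_0}-2\nu\gamma_0\big).
\]
The first coefficient is positive, and $\mu_z|_{S_0}-2\nu\gamma_0\ge(1-\nu/\eps_0)\mu_z|_{S_0}$. So the difference has a strictly positive density with respect to $\Pi^z_{y,z}+\Pi^{-z}_{y,z}$. Almost surely, she strictly prefers $x_t$.
\end{proof}

\begin{proof}[Proof of the negative part of Theorem \ref{thm:lags}]
Let $W$ have bounded lags with constant $K$. If infinitely many $t\in V$ have $M_t=\emptyset$, these agents and $E$ form an echo chamber. With $E$ uninformed and all other signals conditionally independent, its members have accuracy at most $\alpha$.

Otherwise, choose $t_0\ge K$ such that $M_t\ne\emptyset$ for all $t\in V$ with $t>t_0$. Let block $1$ be $[1,t_0]$, and divide the remaining agents into consecutive blocks $2,3,\ldots$ of length $K$. For $t\in V$ in block $k\ge2$, the set $M_t$ lies in blocks $k-1$ and $k$.

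Let $\beta=\min\{2\alpha-1,(1-\alpha)^2/4\}$, and take $\eps_0$ from Lemma \ref{lem:implement}. We may assume that $\eps<\min\{\eps_0,(1-\alpha)/2\}$. Given $\theta$, let $X_1,X_2,\ldots$ be independent signs with
\[
\Prob_\theta[X_k=\theta]=b_k:=\alpha+\eps(1-1/k),
\]
and put $x_t=X_k$ for $t\in V$ in block $k$. The members of $V$ in block $1$ are initial.

Consider $t\in V$ in block $k\ge2$. If $M_t$ lies in block $k$, only unanimous pairs $(y,z)$ occur, with $r_t=1-b_k$ and $d_t=2b_k-1$. Otherwise, the pairs that occur correspond to the values of $(X_{k-1},X_k)$. When the two signs agree, $r_t=(1-b_{k-1})(1-b_k)$ and $d_t=b_{k-1}+b_k-1$. When they disagree,
\[
d_t=b_k(1-b_{k-1})-b_{k-1}(1-b_k)=b_k-b_{k-1}>0 .
\]
So $t$ is $(\beta,\eps_0)$-obedient. By Lemma \ref{lem:implement}, every member of $W$ has accuracy below $\alpha+\eps$ in every equilibrium. Given $\theta$, the signals in block $k$ depend only on $X_{k-1}$, $X_k$ and independent randomizations. They are therefore finitely dependent.
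\end{proof}

On the line we take $E=\emptyset$ and $K=t_0=1$, which gives the example in the introduction.

\begin{proof}[Proof of the negative part of Theorem \ref{thm:audiences}]
Choose $K$ to be a constant for the audiences of $W$ that also bounds its members' neighborhood sizes. For $t\in V$, call $Q_t=M_t\cup\{t\}$ a \emph{window}. Each window has at most $K+1$ members, and each agent lies in at most $K+1$ windows.

Let $\mathcal J$ be the family of sets of odd size that are contained in some window. Two distinct sets in $\mathcal J$ \emph{conflict} if some window meets both. The windows meeting a given set cover at most $(K+1)^3$ agents, each of whom lies in at most $(K+1)2^K$ sets of $\mathcal J$. So each set conflicts with fewer than $D:=(K+1)^42^K$ others.

Let $\bar\alpha=\frac12+\frac1{4D}$ and suppose that $\alpha<\bar\alpha$. Let $\beta=\min\{2\alpha-1,2^{-K-2}\}$, and take $\eps_0$ from Lemma \ref{lem:implement}. We may assume that $\eps<\min\{\eps_0,\bar\alpha-\alpha\}$. Set $\alpha_t=\alpha$ if $M_t=\emptyset$, and $\alpha_t=\alpha+\eps t/(t+1)$ otherwise. Define
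\[
\kappa_t=2\alpha_t-1,\qquad \kappa_J=\min_{i\in J}\kappa_i<\frac1{2D}.
\]
Note that $\kappa_t>\kappa_i$ for all $i\in M_t$.

\emph{The plan.} Give the sets in $\mathcal J$ independent uniform labels, independent of $\theta$. Select $J$ if its label exceeds those of all conflicting sets, which has probability at least $1/D$. If $J$ is selected, toss an independent coin to decide whether it is \emph{active}, with the bias chosen so that $\Prob[J\text{ is active}]=\kappa_J$. Each window meets at most one active set, so active sets are disjoint.

Write $\chi_J(x)=\prod_{i\in J}x_i$. Start from independent fair signs on $V$, and reset the sign of the last member of each active set $J$ so that $\chi_J(x)=\theta$. Since these sets have odd size, $\theta x$ is independent of $\theta$.

Fix a window $Q=Q_t$, and condition on $\theta$ and the active sets. If no active set is contained in $Q$, the signs in $Q$ are uniform. If $J\subseteq Q$ is active, they have density $1+\theta\chi_J$ with respect to the uniform law. Hence, for $\xi\in\{-1,+1\}^Q$,
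\begin{equation}\label{eq:window}
\Prob_\theta[x|_Q=\xi]=2^{-|Q|}\Big(1+\theta\sum_{J\subseteq Q,\ |J|\text{ odd}}\kappa_J\chi_J(\xi)\Big).
\end{equation}
In particular $\Prob[x_t=\theta]=\alpha_t$, and agents with $M_t=\emptyset$ are initial.

\emph{Obedience.} Suppose that $M_t\ne\emptyset$, so (a) holds. For $0\le c<\kappa_t$, let $R_c=\{i\in Q:\kappa_i>c\}$, which contains $t$. Then $\kappa_J=\int_0^{\kappa_t}\one(J\subseteq R_c)\,dc$. Moreover,
\[
\sum_{J\subseteq R,\ |J|\text{ odd}}\chi_J(\xi)=\frac12\Big(\prod_{i\in R}(1+\xi_i)-\prod_{i\in R}(1-\xi_i)\Big).
\]
Substituting into \eqref{eq:window} with $\xi=(y,z)$ gives
\[
d_t(y,z)=\int_0^{\kappa_t}2^{|R_c|-|Q|}\,\one(\xi_i=z\text{ for all }i\in R_c)\,dc .
\]
For $c$ close to $\kappa_t$ we have $R_c=\{t\}$, which gives (b). For $c<2\alpha-1$ we have $R_c=Q$, so $d_t\ge2\alpha-1$ at a unanimous pair. At such a pair, \eqref{eq:window} also gives $r_t\ge2^{-K-1}(1-2^K/(2D))\ge2^{-K-2}$. This is (c).

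Lemma \ref{lem:implement} now gives the bound on accuracy. The network restricted to $V$ has bounded degree. Given $\theta$, each signal depends only on labels, coins, signs and randomizations attached to agents within a bounded distance in it. The signals are therefore locally dependent.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:degree}]
(i) Suppose that $W$ has bounded audiences with constant $K$. Its first $n$ members observe only each other. They make at most $Kn$ observations of agents in $[1,K]$, and at most $Kn$ observations of the others. Their average neighborhood size is thus at most $2K$ for every $n$, which contradicts $|N_t|\to\infty$. Now apply Theorem \ref{thm:audiences}.

(ii) This follows from Theorem \ref{thm:audiences}, since normal marginals with a large variance have $\alpha<\bar\alpha$.
\end{proof}

\section{Gaussian Private Signals}

\begin{proof}[Proof of Proposition \ref{prop:ar}]
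If observations are not expanding, there is a $K$ such that infinitely many agents $t$ know no more than $(s_1,\ldots,s_K,s_t)$. The covariance matrix of this vector converges to a nonsingular limit, so their accuracy is bounded away from one.

Now suppose that observations are expanding and that $w^*<1$ in some equilibrium. The signals have fading memory. The proof of Theorem \ref{thm:general}(ii) uses only that none of the chambers $W_n$ has bounded lags. By Lemma \ref{lem:unbounded}, one of them must therefore have bounded lags. Call it $W$, with constant $K$. For $t\in W$, the set $M_t=N_t\setminus[1,K]$ lies in $[t-K,t-1]$, and it is nonempty for large $t$. Choose $t_n\to\infty$ in $W$ with $w_{t_n}\to w^*$. The set $G_n=\{t:w_t\le w_{t_n}\}$ is a closed subset of $W$.

\emph{Step 1: consensus is rarely broken.} We claim that if $v_n\in G_n$ and $v_n\to\infty$, possibly along a subsequence, then
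\begin{equation}\label{eq:keep}
\Prob_+[a_i=+1\text{ for all }i\in M_{v_n},\ a_{v_n}=-1]\to0 .
\end{equation}
It suffices to show that every subsequence has a further subsequence along which this holds. So we may assume that the sets $N_{v_n}\cap[1,K]$ and $M_{v_n}-v_n$ do not depend on $n$. Write the observation of $v_n$ as $(e,y)$, where $e$ lists the actions of her neighbors in $[1,K]$ and $y$ those of $M_{v_n}$.

Let $f^n_{\theta,e,y}$ be the density of $\Prob_\theta[v_n\text{ observes }(e,y),\ s_{v_n}\in\cdot\,]$. It is bounded by the density $\phi_\theta$ of $\mu_\theta$. The signal $s_{v_n}$ equals $\rho s_{v_n-1}+(1-\rho)\theta$ plus a normal innovation that is independent of the past. So $f^n_{\theta,e,y}$ is the convolution of a fixed normal density with a tight sequence of subprobability measures. Along a subsequence it converges, pointwise and in $L^1$, to another such convolution $f_{\theta,e,y}$, which is real analytic. Put $\Delta^n_{e,y}=f^n_{+,e,y}-f^n_{-,e,y}$, and let $\Delta_{e,y}$ be its limit.

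For $i\in M_{v_n}$, the loss from copying $i$ is
\[
w_{v_n}-w_i=\frac12\sum_{e,y}\int\max\{0,-y_i\Delta^n_{e,y}(s)\}\,ds .
\]
This tends to zero, since $i\ge v_n-K$ and $w_i\le w_{v_n}\le w_{t_n}$. Hence $\Delta_{e,y}\ge0$ if $y$ has a coordinate $+1$, and $\Delta_{e,y}\le0$ if it has a coordinate $-1$. By fading memory, $\sum_y\Delta_{e,y}=\Prob_+[e]\phi_+-\Prob_-[e]\phi_-$. For $y^+=(+1,\ldots,+1)$ we obtain
\[
\Delta_{e,y^+}\ge\max\{0,\ \Prob_+[e]\phi_+-\Prob_-[e]\phi_-\}.
\]
If $\Prob_+[e]>0$, the right side is positive for large $s$. By analyticity, $\Delta_{e,y^+}>0$ almost everywhere. Almost surely, agent $v_n$ chooses $-1$ after $(e,y^+)$ only where $\Delta^n_{e,y^+}\le0$. Dominated convergence gives \eqref{eq:keep}.

Let $C_{n,\tau}$ be the event that all members of $G_n\cap(\tau-K,\tau]$ choose $+1$. If $C_{n,\tau}$ occurs and $C_{n,\tau+1}$ does not, then $\tau+1$ belongs to $G_n$ and chooses $-1$ although all of $M_{\tau+1}$ chose $+1$. By \eqref{eq:keep}, for each fixed $j\geq0$,
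\begin{equation}\label{eq:persist}
\Prob_+[C_{n,t_n-j}\setminus C_{n,t_n}]\to0 .
\end{equation}

\emph{Step 2: strong signals come with consensus.} Optimality implies, for every agent $i$ and Borel set $B$, that
\[
\Prob_+[a_i=-1,\,s_i\in B]\le\Prob_-[a_i=-1,\,s_i\in B]\le\mu_-(B).
\]
Hence $\Prob_+[a_i=-1\mid s_i]\le g(s_i):=\min\{1,e^{-2s_i/\sigma^2}\}$. For $i\le\tau$, the Markov property makes $a_i$ and $s_\tau$ independent given $(\theta,s_i)$. So, for $\tau\ge K$,
\begin{equation}\label{eq:strong}
\Prob_+[C_{n,\tau}^c\mid s_\tau>L]\le\eta(L):=\sum_{k=0}^{K-1}\E_+[g(s_{\tau-k})\mid s_\tau>L].
\end{equation}
By stationarity, $\eta(L)$ does not depend on $\tau$. Given $\theta=+1$ and $s_\tau$, the signal $s_{\tau-k}$ is normal with mean $1+\rho^k(s_\tau-1)$ and variance at most $\sigma^2$. Since $\rho>0$, we have $\eta(L)\to0$ as $L\to\infty$.

\emph{Step 3: conclusion.} Let $B=(L,\infty)$. By \eqref{eq:persist} and \eqref{eq:strong}, for each fixed $j$,
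\[
\Prob_+[C^c_{n,t_n},\ s_{t_n-j}\in B]\le\eta(L)\mu_+(B)+o(1).
\]
Average over $0\le j<k$ and use stationarity:
\[
\mu_+(B)\limsup_n\Prob_+[C^c_{n,t_n}]\le\eta(L)\mu_+(B)+\E_+\big|\hat\mu_{\{1,\ldots,k\}}(B)-\mu_+(B)\big| .
\]
Let $k\to\infty$, divide by $\mu_+(B)$, and let $L\to\infty$. This shows that $\Prob_+[C_{n,t_n}]\to1$, and so $\Prob_+[a_{t_n}=+1]\to1$. The same argument with the signs reversed gives $\Prob_-[a_{t_n}=-1]\to1$. Hence $w^*=1$, a contradiction.
\end{proof}

\end{document}
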